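\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\ind}{\operatorname{ind}}
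\newcommand{\val}{\operatorname{val}}

\title{Representation theory of the $p$-adic mirabolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe by generators and relations the category of all smooth complex representations of the mirabolic group $\GL_d(F)\ltimes F^d$ over a non-archimedean local field $F$. A representation is a family of modules over positive affine Hecke algebras, one for each Bernstein component of each $\GL_m(F)$ with $m\leq d$, joined by maps satisfying three explicit conditions. Representations of finite length correspond to finite dimensional data. We compute the restriction functors between general linear and mirabolic groups, and show that the resulting tower of categories depends only on the residue field of $F$. At Iwahori level we obtain a presentation of the affine mirabolic Hecke algebra.
\end{abstract}

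\maketitle

\section{Introduction}

Beilinson, Lusztig and MacPherson \cite{BLM} constructed quantum $\mathfrak{gl}_n$ by convolution on pairs of flags over a finite field. Adding a vector to the two flags leads to the mirabolic Hecke algebra and the mirabolic quantum group \cite{R14,R18,FZM}. Goyal and Rosso \cite{GR} classified the finite dimensional representations of the latter and proved that they are semisimple. Among the problems they raise is the extension of the theory to the affine setting.

The finite convolution algebras are Hecke algebras of the group $\GL_d(\mathbb F_q)\ltimes\mathbb F_q^d$. Their affine versions are Hecke algebras of the \emph{mirabolic group}
\[P_{d+1}=\GL_d(F)\ltimes F^d\subset \GL_{d+1}(F)\]
over a non-archimedean local field $F$. By the work of Gelfand--Kazhdan and Bernstein--Zelevinsky \cite{GK,BZ76,BZ77}, every smooth representation of $P_{d+1}$ has a canonical filtration whose layers come from representations of $\GL_0(F),\ldots,\GL_d(F)$. This classifies the irreducible representations, and it underlies the theory of Kirillov models and derivatives. Over a finite field the filtration splits. Over $F$ it does not, and the problem is to describe how the layers fit together.

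For $\GL_n(F)$ itself, Bernstein \cite{Ber} and Bushnell--Kutzko \cite{BK93,BK99} describe the whole smooth category in terms of affine Hecke algebras. In this paper we prove the corresponding theorem for the mirabolic group, for every $d$ and $F$ and with no restriction on ramification.

We know of the following earlier work in this direction. Finkelberg, Ginzburg and Travkin \cite{FGT} study functions on two affine flags and a vector as a bimodule over the affine Hecke algebra. Chan and Savin \cite{CS16,CS19} express the Gelfand--Graev representation and the Bernstein--Zelevinsky derivatives, and thus the individual layers, in terms of Hecke algebras. For $d=1$, Toeplitz algebras are familiar from Hecke algebras of $ax+b$ groups (see for example \cite{LL}). According to \cite{GR}, an affine mirabolic construction is also discussed in Rosso's thesis, which we have not been able to consult.

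Our results are organized as follows.
\begin{itemize}
\item In Section~\ref{sec:alg} we define \emph{Hecke systems} (Definition~\ref{def:system}). These are families of modules $M_a$ over positive affine Hecke algebras, with maps $\iota_\rho:M_a\to M_{a-\rho}$. A system is \emph{mirabolic} if all the maps $(x_\rho,\iota_\rho):M_a\to M_a\oplus M_{a-\rho}$ are bijective, where $x_\rho$ is a Bernstein generator. Mirabolic systems are the modules over a category $\TT_d$, and we show that $\TT_d$ acts faithfully on polynomials.
\item In Section~\ref{sec:proj} we construct finitely generated projective representations $Q_a$ of $P_{d+1}$ whose Whittaker coinvariants are polynomial rings.
\item In Section~\ref{sec:class} we prove the main result, Theorem~\ref{thm:main}: \emph{the category of smooth representations of $P_{d+1}$ is equivalent to the category of mirabolic Hecke systems}. Representations of finite length correspond to finite dimensional systems with no bijectivity condition (Theorem~\ref{thm:finite}). We then compute restriction to and from $P_{d+1}$ (Theorem~\ref{thm:res}). It follows that the tower formed by all these categories and restriction functors depends only on the residue field (Corollary~\ref{cor:field}).
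\item In Section~\ref{sec:iwahori} we give generators and relations for the affine mirabolic Hecke algebra (Theorem~\ref{thm:iwahori}) and classify its simple modules for every nonzero value of the parameter. The classification of \cite{GR} has a direct analogue for this algebra, but the algebra does not split accordingly.
\end{itemize}

\subsection{Future Directions}
\begin{itemize}
\item We use complex coefficients. In non-banal characteristic the projective generators of Section~\ref{sec:proj} would have to be replaced.
\item We work with the group and its Hecke algebras. We do not carry out the stabilization $d\to\infty$, which should give a Chevalley type presentation of an affine mirabolic quantum group.
\end{itemize}

\section{Hecke systems and the polynomial representation}\label{sec:alg}

\subsection{Background and Notation}
For $t\in\CC^\times$, the affine Hecke algebra $H_m(t)$ is generated by $T_1,\ldots,T_{m-1}$ and commuting invertible elements $x_1,\ldots,x_m$, subject to the braid relations and
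\[(T_i-t)(T_i+1)=0,\qquad T_ix_iT_i=tx_{i+1},\qquad T_ix_j=x_jT_i\quad(j\neq i,i+1).\]
It is free over the Laurent polynomials in the $x_i$, with basis $T_u$, $u\in S_m$. It acts faithfully on Laurent polynomials by
\begin{equation}\label{eq:DL}
T_if=-f+(x_i-tx_{i+1})\frac{f-s_if}{x_i-x_{i+1}}.
\end{equation}
In this action
\begin{equation}\label{eq:tri}
T_u=\sum_{u'\leq u}c_{u,u'}\,u',
\end{equation}
where the $c_{u,u'}$ are rational functions with poles only along the hyperplanes $x_i=x_j$, and $c_{u,u}$ is up to sign a product of factors $(x_i-tx_j)/(x_i-x_j)$.

Let $H_m^\pm(t)$ be the subalgebra generated by the $T_i$ and $x_1^{\pm1}$. It has the usual presentation: besides the relations among the $T_i$, the element $x_1^{\pm1}$ commutes with $T_i$ for $i\geq2$ and with $T_1^{\pm1}x_1^{\pm1}T_1^{\pm1}$.

Fix a set $\Lambda$, and for each $\rho\in\Lambda$ an integer $k_\rho\geq1$ and a number $t_\rho\in\CC^\times$. The letters $a,b,c$ denote finitely supported functions $\Lambda\to\ZZ_{\geq0}$, and we identify $\rho$ with its characteristic function. The \emph{degree} of $a$ is $|a|=\sum_\rho a(\rho)k_\rho$. Put
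\[H_a=\bigotimes_\rho H_{a(\rho)}(t_\rho),\qquad H_a^\pm=\bigotimes_\rho H^\pm_{a(\rho)}(t_\rho),\qquad S_a=\prod_\rho S_{a(\rho)}.\]
The generators are written $T_{\rho,i}$ and $x_{\rho,i}$, and $x_\rho:=x_{\rho,1}$. Let $\Pol_a\subset L_a$ be the rings of polynomials and of Laurent polynomials in all the $x_{\rho,i}$. The product $z=z_a$ of all these variables is central, and $H_a=H_a^+[z^{-1}]$. If $a(\rho)>0$, we write $h\mapsto h^\rho$ for the embedding $H_{a-\rho}\to H_a$ that raises the indices in the $\rho$-factor by one.

\begin{definition}\label{def:system}
A \emph{Hecke system} of degree $\leq d$ consists of right $H_a^+$-modules $M_a$ for $|a|\leq d$, together with linear maps $M_a\to M_{a-\rho}$, $m\mapsto m\iota_\rho$, for $a(\rho)>0$. We require, whenever the expressions are defined:
\begin{enumerate}
\item $(mh^\rho)\iota_\rho=(m\iota_\rho)h$ for $h\in H^+_{a-\rho}$;
\item $m\iota_\rho\iota_\sigma=m\iota_\sigma\iota_\rho$ and $mT_{\rho,1}\iota_\rho\iota_\rho=-m\iota_\rho\iota_\rho$.
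\end{enumerate}
The system is \emph{mirabolic} if in addition:
\begin{enumerate}
\item[(3)] the map $M_a\to M_a\oplus M_{a-\rho}$, $m\mapsto(mx_\rho,m\iota_\rho)$, is bijective whenever $a(\rho)>0$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $\TT_d^+$ be the $\CC$-linear category with objects $a$, $|a|\leq d$, generated by the endomorphism algebras $H_a^+$ and by morphisms $\iota_\rho:a-\rho\to a$, subject to
\begin{equation}\label{eq:plus}
\iota_\rho h=h^\rho\iota_\rho,\qquad \iota_\rho\iota_\sigma=\iota_\sigma\iota_\rho,\qquad T_{\rho,1}\iota_\rho\iota_\rho=-\iota_\rho\iota_\rho.
\end{equation}
Let $\TT_d$ be obtained by adjoining $y_\rho:a\to a$ and $\eps_\rho:a\to a-\rho$, for $a(\rho)>0$, subject to
\begin{equation}\label{eq:leavitt}
y_\rho x_\rho=1,\qquad \eps_\rho\iota_\rho=1,\qquad y_\rho\iota_\rho=0,\qquad\eps_\rho x_\rho=0,\qquad x_\rho y_\rho+\iota_\rho\eps_\rho=1.
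\end{equation}
We write $\TT_d(b,a)$ for the space of morphisms from $b$ to $a$.
\end{definition}

Hecke systems are the right $\TT_d^+$-modules, and mirabolic ones are the right $\TT_d$-modules. Relations of the form \eqref{eq:leavitt} go back to Leavitt \cite{Lea}.

The \emph{polynomial representation} of $\TT_d$ sends $a$ to $\Pol_a$. The algebra $H_a^+$ acts by \eqref{eq:DL}, and the other generators act on the $\rho$-variables by
\[(\iota_\rho f)(x_1,\ldots,x_m)=f(x_2,\ldots,x_m),\qquad(\eps_\rho f)(x_1,\ldots,x_{m-1})=f(0,x_1,\ldots,x_{m-1}),\]
and $y_\rho=x_\rho^{-1}(1-\iota_\rho\eps_\rho)$. The relations are immediate.

\subsection{Faithfulness}
When $\rho$ is fixed we drop it from the notation, and write $T=T_{\rho,1}$ and $H'=(H^+_{a-\rho})^\rho$. Suppose $a(\rho)\geq2$. From $x_2\iota=\iota x$ we get the first identity below. Multiplying $T^{-1}\iota$ on the right by $xy+\iota\eps$ gives the second, and the third follows.
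\begin{equation}\label{eq:basic}
xT\iota=tT^{-1}\iota x,\qquad T^{-1}\iota=t^{-1}xT\iota y-\iota\iota\eps,\qquad yT^{-1}\iota=t^{-1}T\iota y.
\end{equation}

\begin{lemma}\label{lem:star}
\begin{enumerate}
\item There is a homomorphism $H_a^-\to\TT_d(a,a)$, $h\mapsto\ol h$, fixing each $T_{\rho,i}$ and sending $x_\rho^{-1}$ to $y_\rho$.
\item Let $w=\prod_{\rho,i}x_{\rho,i}^{n_\rho}$ with all $n_\rho\geq1$, and put $w^*=\ol{w^{-1}}$. Then $w^*w=1$, and $1-ww^*$ is a sum of terms $g\iota_\rho\eps_\rho g'$, with $g,g'$ words in $H_a^+$ and the $y_\sigma$.
\item If $|b|<|a|=d$ and $\alpha\in\TT_d(b,a)$, then $(w^*)^j\alpha=0$ for $j\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:leavitt}, two morphisms with source $a$ are equal if they agree after composition on the right with $x_\rho$ and with $\iota_\rho$. This shows in turn that $y_\rho$ commutes with $H'$, with $\iota_\sigma$ and with $y_\sigma$, for $\sigma\neq\rho$.

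It remains to show that $A=yT^{-1}y$ commutes with $T^{-1}$. We have $A\iota=0$, and $AT^{-1}\iota=0$ by \eqref{eq:basic}. So $AT^j\iota=0$ for all $j$, and both $AT^{-1}$ and $T^{-1}A$ vanish on $\iota$ and on $xT\iota=tT^{-1}\iota x$. Both give $T^{-1}$ when composed with $xTx$, because $T$ commutes with $xTx$. They are therefore equal, since $1=xT(xy+\iota\eps)T^{-1}y+\iota\eps$.

(2) In $H_m(t)$, the product $x_1\cdots x_m$ is a scalar multiple of $(x_1T_1\cdots T_{m-1})^m$. So, up to inverse scalars, $w$ is a word in the $x_\rho$ and $T_{\rho,i}$, and $w^*$ is the reversed word in the $y_\rho$ and $T_{\rho,i}^{-1}$. Now use $yx=1$ and $1-xy=\iota\eps$.

(3) Since $w^{-1}\in H_a^-z^{-1}$, we may take $w=z$. For $j\geq1$ we have $(z^*)^j=\ol{z^{-j}x_\rho}\;y_\rho$. Hence $(z^*)^j\iota_\rho=0$ and $(z^*)^jx_\rho\in\ol{H_a^-}(z^*)^{j-1}$. Moreover $z^*$ commutes with $\ol{H_a^-}$. The claim follows, because every word from $b$ to $a$ has the form $g\iota_\rho\alpha'$ with $g$ a word in $H_a^+$ and the $y_\sigma$.
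\end{proof}

\begin{lemma}\label{lem:positive}
The category $\TT_d^+$ acts faithfully on polynomials, so it is a subcategory of $\TT_d$. For every $\phi\in\TT_d(b,a)$ we have $\phi z_b^j\in\TT_d^+(b,a)$ for $j\gg0$.
\end{lemma}

\begin{proof}
The space $\TT_d^+(b,a)$ is zero unless $c=a-b\geq0$. In that case let $\iota^c=\prod_\rho\iota_\rho^{c(\rho)}$. By \eqref{eq:plus}, the space is spanned over $\Pol_a$ by the $T_u\iota^c$, where $u$ runs over the minimal representatives of $S_a/S_c$. The maps $u\iota^c:\Pol_b\to\Pol_a$ are distinct ring homomorphisms for distinct cosets, so they are linearly independent over the fraction field of $\Pol_a$. By \eqref{eq:tri}, so are the operators $T_u\iota^c$. This proves the first claim.

Fix $b$, and let $Y(a)\subset\TT_d(b,a)$ be the space of those $\phi$ that satisfy the second claim. These spaces contain $1_b$ and are stable under composition on the left with $\TT_d^+$. We show by induction on $|a|$ that $yY(a)\subset Y(a)$ and $\eps Y(a)\subset Y(a-\rho)$, which proves the lemma. By the definition of $Y(a)$, it is enough to apply $y$ and $\eps$ to elements of $\TT_d^+(b,a)$.

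If $a=b$, this follows from $yz\in H_b^+$ and $\eps z=0$. If $a\neq b$, then $\TT_d^+(b,a)=\sum_\sigma H_a^+\iota_\sigma\TT_d^+(b,a-\sigma)$, and it suffices to show that this lies in
\[Y'=xY(a)+\iota Y(a-\rho).\]
The space $Y'$ is stable under left multiplication by $x$ and by $H'$. Let $p\in\TT_d^+(b,a-\sigma)$.

Suppose $\sigma=\rho$. We have $H_a^+=\CC[x]H'+\CC[x]H'T^{-1}H'$, where the second term is absent if $a(\rho)=1$, and $H'\iota=\iota H^+_{a-\rho}$. So we need only consider $\iota p$, which is in $Y'$, and
\[T^{-1}\iota p=t^{-1}xT\iota(yp)-\iota\iota(\eps p),\]
which is in $Y'$ by induction.

Suppose $\sigma\neq\rho$. The $\rho$-factor of $H_a^+$ commutes with $\iota_\sigma$, and the other factors lie in $H'$. So we need only consider $\iota_\sigma p=x\iota_\sigma(yp)+\iota\iota_\sigma(\eps p)$, which is in $Y'$ by induction.
\end{proof}

\begin{theorem}\label{thm:faithful}
The polynomial representation of $\TT_d$ is faithful. The space $\TT(b,a):=\TT_d(b,a)$ does not depend on $d\geq|a|,|b|$. It is the tensor product over $\rho$ of the spaces $\TT(b(\rho),a(\rho))$ formed for the one-element sets $\{\rho\}$.
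\end{theorem}

\begin{proof}
Let $\phi\in\TT_d(b,a)$. By Lemmas~\ref{lem:star}(2) and \ref{lem:positive}, for $j\gg0$ we have
\begin{equation}\label{eq:reduce}
\phi=(\phi z^j)(z^*)^j+\sum_i(\phi\alpha_i)\beta_i,
\end{equation}
where $\phi z^j\in\TT_d^+(b,a)$ and the source of each $\alpha_i$ has degree less than $|b|$. If $\phi$ acts as zero, then $\phi z^j=0$ by Lemma~\ref{lem:positive}, and $\phi\alpha_i=0$ by induction on $|b|$. So $\phi=0$.

The same induction shows that $\phi$ is a combination of words passing only through degrees $\leq\max(|a|,|b|)$. This gives the second claim. The third holds because each generator acts on a single tensor factor of $\Pol_a$.
\end{proof}

\section{Construction of projective generators}\label{sec:proj}

\subsection{Background and Notation}\label{sec:background}
Let $F$ have ring of integers $\oo$, uniformizer $\varpi$ and residue field $\mathbb F_q$. Fix a character $\psi$ of $F$ that is trivial on $\varpi\oo$ but not on $\oo$. Put $G_d=\GL_d(F)$ and $\nu=|\det|$, and let $U_d\subset G_d$ be the upper unitriangular subgroup. Representations are smooth and complex, and $\pi_1\times\pi_2$ denotes normalized induction from the block upper triangular parabolic subgroup. Let $\RR_d=\Rep(P_{d+1})$.

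We first recall the theory of \cite[\S5]{BZ76} and \cite[\S3]{BZ77}. Let $X$ be the space of row vectors of length $d$, and let $\xi_0=(0,\ldots,0,1)$. The stabilizer of $\xi_0$ in $G_d$ is $P_d$. By Fourier transform, an object $M$ of $\RR_d$ is a $G_d$-equivariant sheaf on $X$, which we identify with its $C_c^\infty(X)$-module of compactly supported sections. For $d\geq1$, its stalks at $0$ and at $\xi_0$, twisted by $\nu^{-1/2}$, define exact functors
\[\Psi^-:\RR_d\to\Rep(G_d),\qquad\Phi^-:\RR_d\to\RR_{d-1}.\]
The left adjoint $\Phi^+$ of $\Phi^-$ identifies $\RR_{d-1}$ with the Serre subcategory of objects killed by $\Psi^-$. It preserves finitely generated projective objects.

We use $\Phi^+$ to regard $\RR_0\subset\RR_1\subset\cdots$ as a chain of full subcategories. Then $\Phi^-M$ is the largest subobject of $M$ in $\RR_{d-1}$, and $M/\Phi^-M$ is $\nu^{1/2}\Psi^-M$ with $F^d$ acting trivially. The category $\RR_0$ consists of vector spaces, and we put $\Wh=(\Phi^-)^d:\RR_d\to\RR_0$. For $\pi\in\Rep(G_d)$ define
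\[D\pi=C_c^\infty(X)\otimes\nu^{1/2}\pi\in\RR_d.\]
Then $\Psi^-D\pi=\pi$ and $\Phi^-D\pi=\pi|_{P_d}$. The space $\Wh(\pi):=\Wh(D\pi)$ is the space of $(U_d,\psi)$-coinvariants of $\pi$.

From now on, $\Lambda$ is a set of unitary representatives for the irreducible cuspidal representations of all $G_k$, $k\geq1$, up to unramified twist. If $\rho\in\Lambda$ is a representation of $G_k$, let $f_\rho$ be the number of unramified characters fixing it, which divides $k$. Put
\[k_\rho=k,\qquad t_\rho=q^{f_\rho}.\]
On $\ker\nu$, the representation $\rho$ is a sum of distinct irreducibles $\rho^i$, $i\in\ZZ/f_\rho$, indexed so that $g\rho^i=\rho^{i+\val\det g}$. Let
\[\Sigma_\rho=\bigoplus_{i\in\ZZ}\rho^i\zeta^i\subset\rho\otimes\CC[\zeta^{\pm1}],\]
where $g$ acts by $\rho(g)\zeta^{\val\det g}$, and let $x_\rho=\zeta^{f_\rho}$. Then $\Sigma_\rho\simeq\ind_{\ker\nu}^{G_k}\rho^0$ and $\Sigma_\rho/(x_\rho-t_\rho^{-s})\simeq\nu^s\rho$. Since $\dim\Wh(\rho)=1$ \cite{GK}, the module $\Wh(\Sigma_\rho)$ is free of rank one over $\CC[x_\rho^{\pm1}]$.

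Let $\Sigma_a\in\Rep(G_{|a|})$ be the product of the $\Sigma_\rho^{\times a(\rho)}$, with $x_{\rho,i}$ acting through the $i$-th copy of $\Sigma_\rho$. Factors with different $\rho$ can be interchanged by $L_a$-linear isomorphisms, because the corresponding intertwining operators are everywhere regular and invertible. We use four known results.

\begin{enumerate}
\item[(A)] The $\Sigma_a$ with $|a|=d$ are finitely generated projective generators of the Bernstein components of $\Rep(G_d)$, one for each component. The action of $L_a$ extends to an isomorphism $H_a\simeq\End(\Sigma_a)$. See \cite[VI.10]{Ren} and \cite[Theorem 7.7]{Hei}, and \cite{BK93,BK99} for the parameters. (The substitution $T_i\mapsto-tT_i^{-1}$ interchanges the two usual conventions for the relation between $T_i$ and $x_i$.)
\item[(B)] Let $\pi_1\in\Rep(G_k)$ with $k\geq1$, and view $\pi_1\times\pi_2$ as a space of sections over the Grassmannian of $k$-planes $W\subset F^d$. Let $(\pi_1\times\pi_2)^\circ$ be the $P_d$-submodule of sections supported where $\xi_0|_W\neq0$. It has the same Whittaker coinvariants as $\pi_1\times\pi_2$. See \cite{Rod} and \cite[4.13]{BZ77}.
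\item[(C)] The Jacquet functor for a parabolic subgroup is right adjoint to induction from the opposite parabolic subgroup. The unit of the adjunction is given by the sections supported on the open cell. This is Bernstein's second adjointness; see \cite[VI.9]{Ren} and \cite{BeK}.
\item[(D)] If $\rho_1,\ldots,\rho_m\in\Lambda$ and $s_1<\cdots<s_m$ are real, then every nonzero quotient of $\nu^{s_1}\rho_1\times\cdots\times\nu^{s_m}\rho_m$ has nonzero Whittaker coinvariants. This is dual to the embedding of a standard module in its Whittaker model \cite{JS}.
\end{enumerate}

The central element $\varpi\in G_{|a|}$ acts on $\Sigma_a$ as a nonzero multiple of
\[w=\prod_{\rho,i}x_{\rho,i}^{n_\rho},\qquad n_\rho=k_\rho/f_\rho.\]
From now on $w$ denotes this monomial.

\subsection{Two lemmas on mirabolic representations}
Let $d\geq1$. For an open subgroup $K\subset\GL_d(\oo)$, the object $R=D(C_c(G_d/K))$ is a space of functions on $X\times G_d/K$. The least valuation $\val(\xi g)$ of a coordinate of $\xi g$ is a $G_d$-invariant function of $(\xi,gK)$. Let $R_j$ and $R_{\geq j}$ be the subobjects supported where $\val(\xi g)=j$ and where $\val(\xi g)\geq j$. Then
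\[R=R_{\geq j}\oplus\bigoplus_{i<j}R_i,\qquad\Phi^-R=\bigoplus_{i\in\ZZ}R_i.\]
The action of $\varpi$ on $C_c(G_d/K)$ induces an automorphism of $R$ that raises the index $j$ by one.

We use the same notation for finite direct sums of such objects. By (A), each $\Sigma_a$ with $|a|=d$ is a summand of a finite sum of modules $C_c(G_d/K)$. So $D\Sigma_a$ is a summand of such an $R$, compatibly with $\varpi$.

\begin{lemma}\label{lem:R}
\begin{enumerate}
\item The objects $R_{\geq j}$ and $R_j$ are finitely generated and projective. In particular $R$ and $D\Sigma_a$ are projective.
\item A morphism from $R$ to an object of $\RR_{d-1}$ kills $R_{\geq j}$ for $j\gg0$.
\item A nonzero subobject $M$ of a projective object has $\Wh(M)\neq0$. Hence a morphism $\theta$ into a projective object is determined by $\Wh(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $R$ comes from a single $K$.

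(1) The object $R_{\geq j}$ is compactly induced from the trivial character of $K\ltimes\varpi^{1-j}\oo^d$, and $R_j$ is a summand of it.

(2) The object $R_{\geq j}$ is generated by $1_{\varpi^j\oo^d}\otimes1_K$. The image of $1_{\oo^d}\otimes1_K$ is a section vanishing near $0$, so it is killed by $1_{\varpi^j\oo^d}$ for $j\gg0$.

(3) The subgroups in (1) form a basis of neighbourhoods of the identity, so every projective object is a summand of a sum of objects $R_{\geq j}$. The projections $R\to R_i$ are jointly injective, since $X\setminus\{0\}$ is dense in $X$. Thus $M$ has nonzero image in some $R_i$. This is a projective object of $\RR_{d-1}$, and we conclude by induction on $d$ and exactness of $\Wh$.
\end{proof}

The next construction is a geometric form of one of the products in \cite[4.12]{BZ77}.

\begin{lemma}\label{lem:product}
For $\pi\in\Rep(G_l)$ there are exact functors $\RR_k\to\RR_{k+l}$, $M\mapsto M*\pi$, which commute with direct sums and with the inclusions $\RR_{k-1}\subset\RR_k$, and satisfy
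\[\CC*\pi=D\pi,\qquad D\pi_1*\pi=D(\pi_1\times\pi),\qquad(\Phi^-D\pi_1)*\pi=(\pi_1\times\pi)^\circ.\]
Here $\pi_1\in\Rep(G_k)$, with $k\geq1$ in the last formula. All the identifications are natural in $M$, $\pi_1$ and $\pi$.
\end{lemma}

\begin{proof}
Let $d=k+l$, and let $\chi_{k,l}$ be the character $\nu^{l/2}\boxtimes\nu^{(1-k)/2}$ of $G_k\times G_l$. On the space of pairs $(\xi,W)$, with $\xi\in X$ and $W\subset F^d$ a $k$-plane, consider the equivariant sheaf with stalks
\[M_{\xi|_W}\otimes\pi\otimes\chi_{k,l}.\]
Here $M$ is viewed as a sheaf on $W^*$, and $\pi$ as a representation of $\GL(F^d/W)$. Let $M*\pi$ be its space of compactly supported sections. The character $(\nu^{1/2}\boxtimes1)\chi_{k,l}$ is $\nu^{1/2}$ times the square root of the modulus character. So everything follows from the definition, except compatibility with the inclusions.

Let $M=\Phi^+M'$. Then $M*\pi$ has zero stalk at $0$. Its stalk at $\xi_0$ consists of the compactly supported sections over $\{W:\xi_0|_W\neq0\}$. This set is the $P_d$-orbit of $W'\oplus Fe_d$, where $W'=\langle e_1,\ldots,e_{k-1}\rangle$. The stabilizer is $P'\ltimes W'$, where $P'\subset G_{d-1}$ is the stabilizer of $W'$. Hence, with unnormalized compact induction,
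\[\Phi^-(M*\pi)=\nu^{-1/2}\ind_{P'\ltimes W'}^{P_d}\big(\nu^{1/2}M'\otimes\pi\otimes\chi_{k,l}\big).\]
Induce first to $P'\ltimes F^{d-1}$. By Fourier transform along $F^{d-1}/W'$, this pulls the sheaf back from $(W')^*$ to $(F^{d-1})^*$ and twists it by $1\boxtimes\nu$, which is the action on Haar measure. The total character is $\chi_{k,l}\cdot(1\boxtimes\nu^{1/2})=\chi_{k-1,l}$. Thus $\Phi^-(M*\pi)=M'*\pi$.
\end{proof}

\subsection{Whittaker coinvariants}

\begin{proposition}\label{prop:Wh}
There are $L_a$-linear isomorphisms $\Wh(\Sigma_a)\simeq L_a$ and morphisms
\[\iota_\rho:D\Sigma_{a-\rho}\to D\Sigma_a,\qquad\eps_\rho:D\Sigma_a\to D\Sigma_{a-\rho}\]
with the following properties.
\begin{enumerate}
\item The algebra $H_a$ acts on $\Wh(\Sigma_a)$ by \eqref{eq:DL}.
\item For $f\in L_{a-\rho}$ and $j\in\ZZ$, we have $\Wh(\iota_\rho)f=f^\rho$ and $\Wh(\eps_\rho)(x_\rho^jf^\rho)=\delta_{j,0}f$.
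\item For $a\neq0$ we have $\Phi^-D\Sigma_a=\sum_\rho H_a\,\iota_\rho(D\Sigma_{a-\rho})$.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{\textbf{Step 1: the morphisms.}}
First let $a=\rho$. The proper Jacquet modules of $\Sigma_\rho$ vanish, so $\Phi^-D\Sigma_\rho$ lies in $\RR_0$ and equals $\Wh(\Sigma_\rho)\simeq\CC[x^{\pm1}]$. Let $\iota:\CC\to D\Sigma_\rho$ be the inclusion of the constants.

Compose the projection $\Phi^-R\to\CC[x^{\pm1}]$ with the constant term. The image of $R_0$ in $\CC[x^{\pm1}]$ is finite dimensional, and $\varpi$ acts by a multiple of a positive power of $x$. So this composite kills $R_j$ for all $j\geq j_0$, for some $j_0$. Extend it to $R$ by zero on $R_{\geq j_0}$, and restrict to $D\Sigma_\rho$. This gives $\eps:D\Sigma_\rho\to\CC$.

For general $a$, write $\Sigma_a=\Sigma_\rho\times\Sigma_{a-\rho}$ and apply $-*\Sigma_{a-\rho}$ to $\iota$ and $\eps$. By Lemma~\ref{lem:product} we obtain $L_{a-\rho}$-linear morphisms $\iota_\rho$ and $\eps_\rho$ such that
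\begin{equation}\label{eq:open}
\eps_\rho x_\rho^j\iota_\rho=\delta_{j,0},\qquad\bigoplus_{j\in\ZZ}x_\rho^j\iota_\rho(D\Sigma_{a-\rho})=(\Sigma_\rho\times\Sigma_{a-\rho})^\circ.
\end{equation}
By (B) and induction, $\Wh(\Sigma_a)$ is free of rank one over $L_a$. For any choice of generators of these modules, $\Wh(\iota_\rho)(1)$ is a unit $v\in L_a$. Replacing $\iota_\rho$ and $\eps_\rho$ by $v^{-1}\iota_\rho$ and $\eps_\rho v$ gives (2), and does not affect (3). So we are free to choose the generators to obtain (1).

\underline{\textbf{Step 2: the Hecke action.}}
Statement (1) is a form of the description of the Gelfand--Graev representation in \cite{CS19}. We include a proof, since the normalization matters here.

Fix $\rho$ and $i$, and write $x,x',T,s,t$ for $x_{\rho,i},x_{\rho,i+1},T_{\rho,i},s_i,t_\rho$. The element $\varphi=(x-x')T-(1-t)x'$ acts in \eqref{eq:DL} as $-(x-tx')s$. Thus in $H_a$ we have
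\[\varphi f=s(f)\varphi\quad(f\in L_a),\qquad\varphi^2=(x-tx')(x'-tx).\]
It follows that $\varphi$ acts on $\Wh(\Sigma_a)=L_a$ as $gs$, where $g=\varphi(1)$ and $g\,s(g)=(x-tx')(x'-tx)$. Since $t>1$, the element $g$ is a unit times exactly one of these two primes.

Let $\chi'$ be a character of $L_a$ whose real exponents increase along the product $\Sigma_a$ and differ by $1$ at $x$ and $x'$. Put $\chi=s\chi'$. Then $x=tx'$ at $\chi'$, and $x'=tx$ at $\chi$. Write $\mathfrak m_\chi$ for the kernel of $\chi$. The element $\varphi$ induces a map
\[\Sigma_a/\mathfrak m_{\chi'}\Sigma_a\to\Sigma_a/\mathfrak m_\chi\Sigma_a.\]
This map is nonzero: by projectivity $\Hom(\Sigma_a,\mathfrak m_\chi\Sigma_a)=\mathfrak m_\chi H_a$, and this does not contain $\varphi$, since $x\neq x'$ at $\chi$. By (D) the map is nonzero on Whittaker coinvariants, so $g(\chi)\neq0$.

Therefore $g=-v(x-tx')$ for a unit $v$. Since $g\equiv-(1-t)x'$ modulo $x-x'$, we have $v=(x/x')^{m_{\rho,i}}$ for an integer $m_{\rho,i}$. Replace the generator $1$ by a monomial $\prod x_{\rho,i}^{\lambda_{\rho,i}}$ with $\lambda_{\rho,i}-\lambda_{\rho,i+1}=m_{\rho,i}$. This makes all the units $v$ equal to $1$, and proves (1).

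\underline{\textbf{Step 3: generation.}}
Let $d=|a|$, and let $M\subset\Sigma_a|_{P_d}$ be the right hand side of (3). By \eqref{eq:open}, $M$ contains the image of $(\Sigma_\rho\times\Sigma_{a-\rho})^\circ$ under every $G_d$-map to $\Sigma_a$. It suffices to show that all derivatives of $\Sigma_a/M$ vanish.

Fix $1\leq r\leq d$, and let $U$ be the unipotent radical of the standard parabolic subgroup of type $(d-r,r)$. Up to a twist, the $r$-th derivative is obtained by taking $U$-coinvariants and then $(U_r,\psi)$-coinvariants. By (A), the Jacquet module of $\Sigma_a$ is spanned by images of modules $\Sigma_b\boxtimes\Sigma_c$ with $|c|=r$. By (C), each such map is the unit followed by the map induced by some $h:\Sigma_c\times\Sigma_b\to\Sigma_a$. If $h\neq0$, then $b+c=a$.

The unit sends $v_b\otimes v_c$ to the class of a section supported on $U'W_1$, where $W_1=\langle e_{d-r+1},\ldots,e_d\rangle$ and $U'\subset U$ is a compact open subgroup. The values of this section are, up to a scalar, the $U'$-translates of $v_c\otimes v_b$. Choose $\rho$ with $c(\rho)>0$. By (B), after taking $(U_r,\psi)$-coinvariants we may assume that $v_c\in(\Sigma_\rho\times\Sigma_{c-\rho})^\circ$. Since $U$ fixes $\xi_0$, the section then lies in $(\Sigma_\rho\times(\Sigma_{c-\rho}\times\Sigma_b))^\circ$, so $h$ maps it into $M$. Thus $M$ surjects onto the $r$-th derivative of $\Sigma_a$.
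\end{proof}

\subsection{Definition of the modules}

\begin{definition}
Let $Q_a$ be the sum of all subobjects $M\subset D\Sigma_a$ such that $\Wh(M)\subset\Pol_a$.
\end{definition}

Thus $Q_a$ is the largest such subobject, and $Q_0=\CC$. A morphism $D\Sigma_b\to D\Sigma_a$ that sends $\Pol_b$ into $\Pol_a$ sends $Q_b$ into $Q_a$. This applies to $H_a^+$, $\iota_\rho$, $\eps_\rho$ and $y_\rho:=x_\rho^{-1}(1-\iota_\rho\eps_\rho)$. In particular $\Wh(Q_a)$ is an ideal of $\Pol_a$. It contains $1$ by induction, so
\[\Wh(Q_a)=\Pol_a.\]
By Lemma~\ref{lem:R}(3), identities between these morphisms can be checked on Whittaker coinvariants. So $a\mapsto Q_a$ is a functor $\TT_d\to\RR_d$ lifting the polynomial representation.

\begin{proposition}\label{prop:Q}
Let $|a|=d\geq1$, and let $E$ be the kernel of $w^*$ on $Q_a$. Then $Q_a$ is finitely generated and projective, $E$ is a finitely generated object of $\RR_{d-1}$, and
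\begin{equation}\label{eq:decomp}
D\Sigma_a=\bigcup_{j\geq0}w^{-j}Q_a=Q_a\oplus\bigoplus_{i\geq1}w^{-i}E.
\end{equation}
Moreover $\Psi^-Q_a=\Sigma_a$, and every morphism $\theta$ from $Q_a$ to an object of $\RR_{d-1}$ satisfies $\theta z^j=0$ for $j\gg0$.
\end{proposition}

\begin{proof}
Let $M\subset D\Sigma_a$ be finitely generated, so that $M\subset R_{\geq i}$ for some $i$. By Lemma~\ref{lem:R}(2) there is $j_0$ such that the finitely many morphisms
\[\eps_\rho x_\rho^rT_u\qquad(a(\rho)>0,\ 0\leq r<n_\rho,\ u\in S_a)\]
kill $w^jM$ for all $j\geq j_0$. The element $w$ is central, and is the product of $x_\rho^{n_\rho}$ with an invertible monomial that commutes with $\eps_\rho$. So $\eps_\rho x_\rho^rT_u$ kills $w^{j_0}M$ for every $r\geq0$.

Let $f\in\Wh(w^{j_0}M)$. We have shown that no $T_uf$ has a pole along any hyperplane $x_\rho=0$. The matrix in \eqref{eq:tri} and its inverse are regular at the generic points of these hyperplanes, so no $uf$ has such a pole either. Hence $f\in\Pol_a$ and $w^{j_0}M\subset Q_a$. This proves the first equality in \eqref{eq:decomp}. The second follows from $Q_a=wQ_a\oplus E$.

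By Lemma~\ref{lem:star}(2), $E$ is a summand of a finite sum of objects $Q_{a-\rho}$. By induction on $d$, it is a finitely generated object of $\RR_{d-1}$. So \eqref{eq:decomp} shows that $Q_a$ is a summand of $R$ and that $\Psi^-Q_a=\Sigma_a$.

Choose $j_1$ with $E\subset R_{\geq j_1}$. For $j<j_1$, the projection $R\to R_j$ kills $w^iE$ for all $i\geq0$. Since $w^*$ lowers the degree of polynomials, we have
\[\Wh(Q_a)=\Pol_a=\bigoplus_{i\geq0}w^i\Wh(E).\]
By Lemma~\ref{lem:R}(3), the projection therefore kills $Q_a$. Thus $Q_a$ is a summand of $R_{\geq j_1}$, and so it is finitely generated and projective.

For the last claim, extend $\theta$ to $R$. Lemma~\ref{lem:R}(2) gives $\theta w^j=0$ for $j\gg0$, and $w$ divides a power of $z$.
\end{proof}

\section{Classification of smooth representations}\label{sec:class}

\begin{theorem}\label{thm:main}
Let $(\Lambda,k_\rho,t_\rho)$ be attached to $F$ as in Section~\ref{sec:background}. The functor
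\[M\longmapsto(M_a)_{|a|\leq d},\qquad M_a=\Hom_{P_{d+1}}(Q_a,M),\]
is an equivalence from the category of smooth representations of $P_{d+1}$ to the category of mirabolic Hecke systems of degree $\leq d$.
\end{theorem}

\begin{proof}
The $Q_a$ are finitely generated and projective. By Morita theory, it suffices to show that they generate $\RR_d$ and that $\TT(b,a)\to\Hom(Q_b,Q_a)$ is bijective. We use induction on $d$, the case $d=0$ being trivial.

Suppose that all $M_a$ vanish. Then $\Phi^-M=0$ by induction. So $M_a=\Hom(\Sigma_a,\Psi^-M)$ for $|a|=d$, and $M=0$ by (A). Hence the $Q_a$ generate.

Injectivity is Theorem~\ref{thm:faithful}. Call a morphism \emph{algebraic} if it comes from $\TT_d$. By induction, all morphisms between the $Q_b$ with $|b|<d$ are algebraic.

Let $\phi:Q_b\to Q_a$ with $|b|<|a|=d$. Its image lies in $\Phi^-D\Sigma_a$. Since $Q_b$ is finitely generated and projective, Proposition~\ref{prop:Wh}(3) gives a finite expression
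\[\phi=\sum_ih_i\iota_{\rho_i}\phi_i,\qquad h_i\in H_a,\quad\phi_i:Q_b\to D\Sigma_{a-\rho_i}.\]
By \eqref{eq:decomp}, after moving monomials from $\phi_i$ to $h_i$ we may assume that $\phi_i$ lands in $Q_{a-\rho_i}$. Then $\phi_i$ is algebraic. For $j\gg0$ all the $z^jh_i$ lie in $H_a^+$, so $z^j\phi$ is algebraic. Hence so is $\phi=(z^*)^jz^j\phi$.

Finally let $\phi:Q_a\to Q_c$ with $|a|=d$. By (A), $\Psi^-\phi$ is an element of $H_a$ if $c=a$, and is zero otherwise. So for some $j$ there is an algebraic morphism $h$ with $\Psi^-(\phi z^j-h)=0$. The image of $\phi z^j-h$ then lies in $\RR_{d-1}$. By the last claim of Proposition~\ref{prop:Q}, $\phi z^j$ is algebraic after increasing $j$. Now write $\phi$ as in \eqref{eq:reduce}. The morphisms $\phi\alpha_i$ have sources of degree less than $d$, so they are algebraic by the cases already treated. Thus $\phi$ is algebraic.
\end{proof}

\subsection{Representations of finite length}
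For $M\in\RR_d$ and $1\leq m\leq d$, put $M^{[m]}=\Psi^-(\Phi^-)^{d-m}M\in\Rep(G_m)$, and put $M^{[0]}=\Wh(M)$. These are the layers of the Bernstein--Zelevinsky filtration. Let $M_b^{\mathrm{tor}}\subset M_b$ consist of the elements killed by a power of $z_b$. By Proposition~\ref{prop:Q} there is an exact sequence
\begin{equation}\label{eq:layers}
0\to M_b^{\mathrm{tor}}\to M_b\to\Hom_{G_{|b|}}(\Sigma_b,M^{[|b|]})\to0.
\end{equation}
The spaces $M_b$ are usually infinite dimensional, even for irreducible $M$. However, a representation of finite length is determined by a finite dimensional part of its system.

\begin{definition}
A Hecke system $N$ is \emph{finite} if $\bigoplus_aN_a$ is finite dimensional and each $z_a$ is invertible on $N_a$. Thus each $N_a$ is a module over $H_a$, and only conditions (1) and (2) of Definition~\ref{def:system} are imposed.
\end{definition}

\begin{theorem}\label{thm:finite}
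The category of finite length representations of $P_{d+1}$ is equivalent to the category of finite Hecke systems of degree $\leq d$. If $M$ corresponds to $N$, then $N_b\simeq\Hom(\Sigma_b,M^{[|b|]})$ as $H_b$-modules.
\end{theorem}

\begin{proof}
The representation $M$ has finite length if and only if the direct sum of the right hand terms of \eqref{eq:layers} is finite dimensional. In that case $z_b$ is locally finite on $M_b$. So there is a unique decomposition of $H_b^+$-modules
\[M_b=M_b^\times\oplus M_b^{\mathrm{tor}},\]
where $M_b^\times$ is finite dimensional and $z_b$ is invertible on it. The element $z_{a-\rho}^\rho$ is invertible on $M_a^\times$, so $M_a^\times\iota_\rho\subset M_{a-\rho}^\times$. Thus $M^\times$ is a finite Hecke system.

Conversely, let $N$ be finite, and put $\widetilde N=N\otimes_{\TT_d^+}\TT_d$. By Lemma~\ref{lem:positive}, the formula
\[n\otimes\phi\longmapsto n\,(\phi z_b^j)\,z_b^{-j}\qquad(n\in N_a,\ \phi\in\TT(b,a),\ j\gg0)\]
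defines a retraction of the natural map $N_b\to\widetilde N_b$. The same lemma shows that the cokernel of this map is $z_b$-torsion. Hence $\widetilde N_b=N_b\oplus\widetilde N_b^{\mathrm{tor}}$. So $\widetilde N$ corresponds to a representation of finite length, and $\widetilde N^\times=N$.

Finally, the natural map $\widetilde{M^\times}\to M$ is an isomorphism on all layers by \eqref{eq:layers}, so it is an isomorphism.
\end{proof}

For $d=1$, this passage to finite dimensional data is of the kind known for Leavitt path algebras \cite{AB}.

The simple finite systems are the simple $H_a$-modules, each placed at a single $a$. This recovers the Bernstein--Zelevinsky classification. The extensions between them can be read off as well.

\begin{corollary}\label{cor:ext}
Let $M$ and $M'$ be the irreducible representations of $P_{d+1}$ given by a simple $H_a$-module $N$ and a simple $H_b$-module $N'$. Then
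\[\Ext^1_{P_{d+1}}(M,M')=\begin{cases}\Ext^1_{H_a}(N,N')&\text{if }b=a,\\ \Hom_{H_b}(N,N')&\text{if }b=a-\rho\text{ for some }\rho,\\0&\text{otherwise,}\end{cases}\]
where in the second case $H_b$ acts on $N$ through $h\mapsto h^\rho$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:finite} we may work with finite systems. If $b=a$, an extension is an extension of $H_a$-modules. If $b\neq a$, it has $N$ at $a$ and $N'$ at $b$. The only remaining datum is an $H_b$-linear map $\iota_\rho:N\to N'$, which occurs when $b=a-\rho$. Condition (2) of Definition~\ref{def:system} holds automatically.
\end{proof}

\subsection{Restriction functors}
For a representation $\pi$ of $G_{|a|}$, write $\pi_a=\Hom(\Sigma_a,\pi)$. This is a right $H_a$-module, and by (A) these modules determine $\pi$.

\begin{theorem}\label{thm:res}
\begin{enumerate}
\item For $\pi\in\Rep(G_{d+1})$, the mirabolic system of $\pi|_{P_{d+1}}$ is naturally
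\[b\longmapsto\bigoplus_{|a|=d+1}\pi_a\otimes_{H_a^+}\TT(b,a).\]
\item For $M\in\Rep(P_{d+1})$ and $|a|=d$, there is a natural isomorphism
\[(\nu^{-1/2}M|_{G_d})_a\simeq M_a\otimes_{H_a^-}H_a,\]
where $H_a^-$ acts on $M_a$ through Lemma~\ref{lem:star}(1).
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $|b|\leq d$ we have $\Hom(Q_b,\pi|_{P_{d+1}})=\Hom(Q_b,D\pi)$. Composition gives a natural map to this space from the stated sum. Both sides are right exact in $\pi$ and commute with direct sums, so it suffices to take $\pi=\Sigma_a$. Then both sides equal $\TT(b,a)[z_a^{-1}]$, by Theorem~\ref{thm:main} and \eqref{eq:decomp}.

(2) Assume $d\geq1$. A $G_d$-map $\phi:\nu^{1/2}\Sigma_a\to M$ defines a morphism $\theta:D\Sigma_a\to M$ by $f\otimes v\mapsto f\cdot\phi(v)$. We claim that this identifies such maps with the morphisms $\theta$ satisfying
\begin{equation}\label{eq:finite}
\theta w^{-i}M'=0\ \text{ for }i\gg0,\quad\text{for every finitely generated }M'\subset\Phi^-D\Sigma_a.
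\end{equation}
It suffices to check this with $C_c(G_d/K)$ in place of $\Sigma_a$ and $\varpi$ in place of $w$. There a morphism $\theta$ is a family $m_j=\theta(1_{\varpi^j\oo^d}\otimes1_K)\in M^K$ such that $m_{j+1}=1_{\varpi^{j+1}\oo^d}\cdot m_j$. It comes from a vector of $M^K$ exactly when $m_j$ is constant for $j\ll0$. This means that $\theta R_j=0$ for $j\ll0$, which is \eqref{eq:finite}.

Define $\Pi:D\Sigma_a\to Q_a$ by $\Pi(z^{-j}v)=(z^*)^jv$ for $v\in Q_a$. Composing with $x_\rho$ and $\iota_\rho$ shows that $z^*(zx_\rho^{-1})=y_\rho$. It follows that $\Pi h=\ol h\,\Pi$ for all $h\in H_a^-$. So we have an $H_a$-linear map
\[M_a\otimes_{H_a^-}H_a\to\Hom(D\Sigma_a,M),\qquad m\otimes h\mapsto m\Pi h.\]
It is injective, because every element of its source has the form $m\otimes w^j$ and $\Pi$ is surjective.

The morphism $\Pi$ satisfies \eqref{eq:finite}. Indeed, after multiplying by a power of $w$, the object $M'$ is a finite sum of images of morphisms $\alpha\in\TT(b,a)$ with $|b|<d$. For these, $\Pi w^{-i}\alpha=(w^*)^i\alpha$ vanishes for $i\gg0$ by Lemma~\ref{lem:star}(3). So every $m\Pi w^j$ satisfies \eqref{eq:finite}.

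Conversely, \eqref{eq:decomp} gives $\ker\Pi=\bigoplus_{i\geq1}w^{-i}E$. If $\theta$ satisfies \eqref{eq:finite}, then $\theta w^{-j}$ kills $\ker\Pi$ for $j\gg0$. So $\theta=m\Pi w^j$ for some $m\in M_a$.
\end{proof}

\begin{corollary}\label{cor:field}
Let $F$ and $F'$ have residue fields of the same cardinality. There are equivalences
\[\Rep(G_d(F))\simeq\Rep(G_d(F')),\qquad\Rep(P_{d+1}(F))\simeq\Rep(P_{d+1}(F'))\qquad(d\geq0)\]
that commute, up to isomorphism, with all restriction functors along $P_1\subset G_1\subset P_2\subset G_2\subset\cdots$.
\end{corollary}

\begin{proof}
The set $\Lambda$ is countable. Every pair $(k,f)$ with $f\mid k$ occurs as $(k_\rho,f_\rho)$: take a cuspidal representation attached to a minimal element that generates an extension of degree $k$ and residue degree $f$ \cite[6.2.5]{BK93}. Twisting by ramified characters shows that each pair occurs infinitely often. So the data $(\Lambda,k_\rho,t_\rho)$ for $F$ and $F'$ are isomorphic.

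By (A) and Theorems~\ref{thm:main} and \ref{thm:res}, we get equivalences that commute with restriction from $G_{d+1}$ to $P_{d+1}$, and with restriction from $P_{d+1}$ to $G_d$ twisted by $\nu^{-1/2}$. To remove the twist, replace each equivalence $\mathcal E$ for $G_n$ or $P_n$ by $\nu^{-n/2}\circ\mathcal E\circ\nu^{n/2}$.
\end{proof}

\section{The affine mirabolic Hecke algebra}\label{sec:iwahori}

Let $I\subset G_d$ be the standard Iwahori subgroup, and let $J=I\ltimes\oo^d$. The \emph{affine mirabolic Hecke algebra} is the convolution algebra $C_c(J\backslash P_{d+1}/J)$. Its elements are $G_d$-invariant functions of two periodic lattice flags and a vector, where the vector is taken modulo the sum of the two lattices of index zero.

\begin{definition}
For $t\in\CC^\times$ and $d\geq1$, let $MH_d(t)$ be the algebra with generators $T_1,\ldots,T_{d-1},x,y$ and the following relations, where $p=1-xy$:
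\begin{enumerate}
\item the braid relations and $(T_i-t)(T_i+1)=0$;
\item both $x$ and $y$ commute with $T_i$ for $i\geq2$ and with $T_1xT_1$;
\item $yx=1$;
\item $(T_1+1)\,pT_1^{-1}p=0$.
\end{enumerate}
For $d=1$ only (3) is imposed. We put $MH_0(t)=\CC$.
\end{definition}

\begin{proposition}\label{prop:pres}
Let $\TT$ be formed for a one-element set $\Lambda$, with degree $1$ and parameter $t$. Then $MH_d(t)\simeq\TT(d,d)$, with each generator mapped to the morphism of the same name.
\end{proposition}

\begin{proof}
In $\TT(d,d)$ we have $p=\iota\eps$, and $pT_1^{-1}p=-\iota\iota\eps\eps$ by \eqref{eq:basic}. So the relations hold there, and we get a homomorphism $\Delta:MH_d\to\TT(d,d)$.

The elements $x$ and $T_i$ define a homomorphism $H_d^+\to MH_d$. Both $y$ and $p$ commute with $x_i$ and $T_i$ for $i\geq2$. For $d\geq2$ put $y_2=tT_1^{-1}yT_1^{-1}$, so that $y_2x_2=1$. We claim that
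\[T_i'=T_{i+1}p,\qquad x'=x_2p,\qquad y'=py_2p\]
satisfy the relations of $MH_{d-1}$ in $pMH_dp$.

Relations (1)--(3) hold because $y_2$ commutes with $x_3$ and with $T_i$ for $i\geq3$. By (4),
\[p':=p-x'y'=pT_1pT_1^{-1}p=-pT_1^{-1}p,\qquad T_1p'=-p'.\]
For $d\geq3$ we get $p'T_2^{-1}p'=-pT_1^{-1}T_2^{-1}p'$. The braid relation gives
\[T_2^{-1}\,pT_1^{-1}T_2^{-1}p'=pT_1^{-1}T_2^{-1}T_1^{-1}p'=-pT_1^{-1}T_2^{-1}p'.\]
This is relation (4) for the primed elements, and the claim is proved.

We obtain a homomorphism $\gamma:MH_{d-1}\to pMH_dp$, which for $d=1$ is $1\mapsto p$. Since $\eps y_2\iota=y$ by \eqref{eq:basic}, it satisfies $\Delta(\gamma h)=\iota\,\Delta(h)\,\eps$.

Iterating $\gamma$ gives idempotents $p_d=1$, $p_{d-1}=p$, $p_{d-2}=p',\ldots,p_0$, and homomorphisms $MH_m\to p_mMH_dp_m$. Use these homomorphisms on the generators $T_i,x,y$ at the object $m$, and send both $\iota:m-1\to m$ and $\eps:m\to m-1$ to $p_{m-1}$. The relations \eqref{eq:plus} and \eqref{eq:leavitt} hold by the formulas above. So we get maps $\Gamma:\TT(m,m')\to p_{m'}MH_dp_m$ compatible with composition.

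On generators we have $\Gamma\Delta=\mathrm{id}$ and $\Delta\Gamma(\phi)=\iota^{d-m'}\phi\,\eps^{d-m}$ for $\phi\in\TT(m,m')$. These identities therefore hold in general. Taking $m=m'=d$ shows that $\Delta$ is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:iwahori}
The affine mirabolic Hecke algebra $C_c(J\backslash P_{d+1}/J)$ is isomorphic to $MH_d(q)$.
\end{theorem}

\begin{proof}
Take the trivial character $\rho$ of $G_1$ as an element of $\Lambda$, and let $a=d\rho$. By Theorems~\ref{thm:faithful} and \ref{thm:main} and Proposition~\ref{prop:pres}, $\End(Q_a)\simeq MH_d(q)$. Inversion on the group identifies a Hecke algebra with its opposite, so it suffices to show that $Q_a\simeq\ind_J^{P_{d+1}}1$.

We have $\Sigma_a\simeq C_c(G_d/I)$, with the $x_i$ acting as the Bernstein elements of the standard cocharacters \cite[\S1]{HKP}. These elements are supported on integral matrices whose determinant has valuation $1$. Let $R=D(C_c(G_d/I))$. Then the $x_i$ preserve $R_{\geq0}$, and they have degree $1$ for the grading of $\Wh(R)$ by $\val\det$. Also $R_{\geq0}\simeq R_{\geq1}=\ind_J^{P_{d+1}}1$.

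The space $\Wh(R)$ has a basis indexed by the cosets $U_dgI$ such that $\psi$ is trivial on $U_d\cap gIg^{-1}$. Write $g=\varpi^\lambda u$ with $\lambda\in\ZZ^d$ and $u\in S_d$. The condition is that $\lambda_i\geq\lambda_{i+1}$ for all $i$, and that $u^{-1}(i)>u^{-1}(i+1)$ whenever $\lambda_i=\lambda_{i+1}$. So $(\lambda,u)\mapsto u^{-1}\lambda$ is a bijection from this basis to $\ZZ^d$.

The subspace $\Wh(R_{\geq0})$ is spanned by the cosets with $\xi_0g\in\oo^d$, that is, with $\lambda_d\geq0$. These correspond to $\ZZ_{\geq0}^d$. Thus $\Wh(R_{\geq0})$ has the same Hilbert series as $\Pol_a$. Being torsion free, it equals $v\Pol_a$ for a nonzero vector $v$ of degree zero.

Since $R=\bigcup_jw^{-j}R_{\geq0}$, the element $v$ is a unit of $L_a$. Now $v^{-1}R_{\geq0}$ is contained in $Q_a$, is a direct summand of it, and has the same Whittaker coinvariants. By Lemma~\ref{lem:R}(3) it equals $Q_a$.
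\end{proof}

\begin{corollary}
For every $t\in\CC^\times$, the simple $MH_d(t)$-modules are in bijection with the pairs $(N,r)$, where $0\leq r\leq d$ and $N$ is a simple $H_{d-r}(t)$-module. The module $\CC[x_1,\ldots,x_d]$ is simple and faithful. In particular $MH_d(t)$ is not a product of two nonzero algebras.
\end{corollary}

\begin{proof}
We have $MH_d/(p)=H_d(t)$, and $pMH_dp\simeq MH_{d-1}$ by Proposition~\ref{prop:pres}. The simple modules not killed by $p$ correspond to the simple $pMH_dp$-modules, so the classification follows by induction.

Faithfulness is Theorem~\ref{thm:faithful}. A product of operators $\eps y^j$ extracts any given coefficient of a polynomial, and $\iota^d$ and the $x_i$ then produce every polynomial. So the module is simple.
\end{proof}

The integer $r$ is the analogue of the depth in \cite{GR}. By Corollary~\ref{cor:ext}, simple modules of adjacent depths can now have nontrivial extensions.

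\begin{remark}
The operator $y$ is a degenerate Dunkl operator. For a parameter $\mathsf q$, put $(\omega f)(x_1,\ldots,x_d)=f(x_2,\ldots,x_d,\mathsf qx_1)$. Up to normalization, $\mathsf Y=(-1)^{d-1}\omega T_{d-1}\cdots T_1$ is a Cherednik operator, and $x_1^{-1}(1-\mathsf Y)$ is a $\mathsf q$-Dunkl operator as in \cite{BF,BEF}. By \eqref{eq:DL}, $T_if$ and $-s_if$ agree on $x_{i+1}=0$. So at $\mathsf q=0$ we have $\mathsf Y=\iota\eps$ and $x_1^{-1}(1-\mathsf Y)=y$. Thus the affine mirabolic Hecke algebra is generated by the values at $\mathsf q=0$ of the operators that generate the level one cyclotomic double affine Hecke algebra.
\end{remark}

\end{document}
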